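\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sS}{\mathcal{S}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rtarr}{\longrightarrow}

\title{Units, supports, and monoidal structures on the category of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cartesian product is the only monoidal structure on the category of sets whose unit is nonempty. Nothing is assumed about symmetry, closedness, or preservation of limits or colimits. The proof applies equally to finite sets, to standard Borel spaces, and to any well-pointed topos, and the result fails if the pentagon axiom is dropped. We also classify the structures with empty unit that have finite degree in each variable. With one exception, they correspond to the bijective set-theoretic solutions of the pentagon equation.
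\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

There is a classical literature on the enumeration of the \emph{closed} monoidal structures on a given category. Foltz, Lair, and Kelly \cite{FLK} showed that many algebraic categories admit few or none, while Kelly and Rossi \cite{KR} found topological categories that admit a great many. For the category $\Set$ of sets that problem is immediate: a closed product preserves coproducts, every set is a coproduct of points, and so the product is cartesian.

Without closedness, the values of a product on large sets are no longer determined by its values on points, and the problem of finding the monoidal structures on $\Set$ is of a different nature. It has circulated informally \cite{MO}, and several noncartesian examples are known; see also \cite{Spi}. The unit of a monoidal structure on $\Set$ has at most one element, and in all of these examples it is empty. When the unit is a point, there is a natural surjection $X\otimes Y\rtarr X\times Y$. Criteria such as that of Fox \cite{Fox} say that this map is an isomorphism in the presence of diagonals that are compatible with $\otimes$. As far as we know, it has remained open whether it can ever fail to be an isomorphism. We shall prove that it cannot. The argument uses little about sets, and we isolate what it does use.

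\begin{defn}\label{setlike}
A category $\sS$ with finite limits and finite coproducts is \emph{set-like} if it satisfies the following conditions, where $1$ is its terminal object.
\begin{enumerate}[(i)]
\item The functor $\sS(1,-)$ preserves finite coproducts and reflects isomorphisms.
\item Every monomorphism is the inclusion of a summand of a coproduct.
\end{enumerate}
We call a map $1\rtarr X$ an element of $X$, and we say that $X$ is nonempty if it has an element.
\end{defn}

Examples include $\Set$, the category $\Fin$ of finite sets, and any well-pointed topos. The category of standard Borel spaces is another, by the Lusin--Souslin theorem \cite[\S15]{Kec}.

\begin{thm}\label{main}
Let $\otimes$ be a monoidal structure with nonempty unit on a set-like category $\sS$. Then the unit is terminal, and the natural map
\[ \pi\colon X\otimes Y\rtarr X\times Y \]
is an isomorphism from the given monoidal structure to the cartesian one.
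\end{thm}

\begin{rem}
In particular, such a structure is automatically symmetric. Some restriction on $\sS$ is certainly needed: the tensor product of affine spaces and the ``funny'' tensor product of small categories are noncartesian structures with terminal unit. Moreover, Theorem \ref{main} is not a consequence of counting. In \S\ref{nopent}, we construct a noncartesian product on $\Set$ with unit $1$ that satisfies every axiom of a monoidal category except the pentagon.
\end{rem}

The proof starts from the fact that elements are maps out of the unit, so that they can be inserted into tensor products. Two insertions can be made in either order, as in the argument of Eckmann and Hilton \cite{EH}. We record the resulting interchange law in \S\ref{inter}, after recalling Trnkov\'a's lemma on supports in \S\ref{prel}. In \S\ref{rigid}, we show that a single element of some $A\otimes B$ that is not of the form $a\otimes b$ forces $\otimes$ to preserve equalizers and jointly injective pairs of maps in each variable. In \S\ref{pf}, we show that these two properties are incompatible with the existence of that element.

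We turn next to the empty unit, taking $\sS$ to be $\Set$ or $\Fin$. There are two basic kinds of examples.

\begin{con}\label{examples}
The \emph{collapse product} has unit $\emptyset$ and has $X\otimes Y=1$ whenever $X$ and $Y$ are both nonempty. For the second kind, let $S\in\sS$ and let $\phi\colon S^2\rtarr S^2$ be a bijection that satisfies the pentagon equation
\begin{equation}\label{pent}
\phi_{23}\,\phi_{13}\,\phi_{12}=\phi_{12}\,\phi_{23}\colon S^3\rtarr S^3,
\end{equation}
where $\phi_{ij}$ is $\phi$ applied to the $i$th and $j$th coordinates. Define
\[ X\otimes_{S}Y = X\amalg Y\amalg (X\times S\times Y). \]
The associativity isomorphism is the evident one on the summands that involve at most two of the variables. On the remaining summand, it is
\[ ((x,s,y),t,z)\longmapsto (x,s',(y,t',z)), \quad\text{where}\quad (s',t')=\phi(s,t). \]
We denote this monoidal structure by $\otimes_{S,\phi}$.
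\end{con}

\begin{rem}
The collapse product and the case $\phi=\id$ are known \cite{MO, Spi}. The idea of twisting an associativity isomorphism by a solution of \eqref{pent} is familiar from the linear setting; see Street \cite{Str} and Davydov \cite{Dav}. Every group $S$ gives a solution, namely $\phi(s,t)=(st,t)$ \cite{KS}, and the finite bijective solutions are described in \cite{COVV}.
\end{rem}

\begin{defn}\label{degree}
The \emph{degree} of a functor $F\colon\sS\rtarr\sS$ is the least integer $d\geq 1$ such that, for every nonempty $X$, every element of $FX$ comes from $FD$ for some nonempty $D\subset X$ with at most $d$ elements. It is infinite if there is no such $d$. We say that $\otimes$ has finite degree in each variable if $A\otimes -$ and $-\otimes A$ have finite degree for each $A$. No uniform bound is required.
\end{defn}

When $\sS=\Fin$, this just says that the cardinality $|X\otimes Y|$ grows at most polynomially in either variable when the other is fixed.

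\begin{thm}\label{second}
Let $\sS$ be $\Set$ or $\Fin$. A monoidal structure on $\sS$ that has empty unit and finite degree in each variable is isomorphic either to the collapse product or to $\otimes_{S,\phi}$ for some pair $(S,\phi)$. The pair is unique up to isomorphism.
\end{thm}

We prove this in \S\ref{empty}. Together, the two theorems give all monoidal structures of polynomial growth on finite sets. We emphasize that, while the case of a nonempty unit is settled without hypotheses, the case of the empty unit is not. On $\Set$ there are further structures of infinite degree, as we recall in \S\ref{infdeg}, and we do not classify them. We do not know whether there are any on $\Fin$.

\section{Preliminaries on supports}\label{prel}

Let $\sS$ be set-like. We write $x\in X$ for an element of $X$, and we write $n=\{0,\dots,n-1\}$ for the coproduct of $n$ copies of $1$. Since $\sS(1,-)$ preserves finite limits and reflects isomorphisms, two maps are equal if they agree on elements, a map is a monomorphism if and only if it is injective on elements, and a map factors through a subobject if it does so on elements. Subobjects have complements and intersections, hence also unions, and a map can be defined by prescribing it separately on a subobject and its complement. This justifies the set-theoretic language that we shall use. Little is lost by taking $\sS=\Set$ throughout.

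A nonempty subobject $S\subset X$ is a retract of $X$, since we may send its complement to an element of $S$. Therefore every functor $F\colon\sS\rtarr\sS$ preserves injections with nonempty domain, and we may regard $FS$ as a subobject of $FX$.

\begin{defn}
An element $t\in FX$ is \emph{supported on} $S\subset X$ if it is in the image of $FS\rtarr FX$.
\end{defn}

If $t$ is supported on $S$, then it is supported on every larger subobject, and $(Ff)t=(Fg)t$ for any two maps $f$ and $g$ that agree on $S$. The following observation is due to Trnkov\'a \cite{Trn}.

\begin{lem}\label{cap}
If $t\in FX$ is supported on both $S$ and $S'$ and if $S\cap S'$ is nonempty, then $t$ is supported on $S\cap S'$.
\end{lem}
\begin{proof}
Choose $x\in S\cap S'$. Let $e\colon X\rtarr X$ be the identity on $S$ and send the complement of $S$ to $x$, and define $e'$ similarly using $S'$. Then $t=F(ee')t$, and $ee'$ factors through $S\cap S'$.
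\end{proof}

\section{Pure elements and the interchange law}\label{inter}

In this section and the next two, $\otimes$ is a monoidal structure on $\sS$ with nonempty unit $I$. The endomorphism monoid of the unit of a monoidal category is commutative. Since distinct constant maps do not commute, $I$ has exactly one element, and we may take $I=1$. By Mac\,Lane's coherence theorem \cite[\S VII.2]{Mac}, we may omit the unit and associativity isomorphisms from the notation. In particular, an element of $X\otimes Y\otimes Z$ can be acted on by any map out of $X\otimes Y$ and also by any map out of $Y\otimes Z$.

The maps $X\rtarr 1$ and $Y\rtarr 1$ induce the natural map
\[ \pi=(\pi_1,\pi_2)\colon X\otimes Y\rtarr X\times Y. \]
Elements $x\in X$ and $y\in Y$ give an element $x\otimes y\in X\otimes Y$, and $\pi(x\otimes y)=(x,y)$.

\begin{defn}
An element $t\in X\otimes Y$ is \emph{pure} if it is of the form $x\otimes y$. We say that $t$ is \emph{left supported} on $S\subset X$ if it is supported on $S$ for the functor $-\otimes Y$, and that $t$ is \emph{right supported} on $T\subset Y$ if it is supported on $T$ for the functor $X\otimes -$.
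\end{defn}

\begin{rem}\label{basic}
We shall use the following facts and their mirror images repeatedly.
\begin{enumerate}[(i)]
\item If $t$ is left supported on $S$, then $\pi_1t\in S$. Thus the nonemptiness hypothesis of Lemma \ref{cap} holds automatically for left supports.
\item If $f\colon X\rtarr X'$ is constant at $x'$, then $(f\otimes\id)t=x'\otimes\pi_2t$. In particular, an element that is left supported on a single point is pure.
\item If $f$ and $g$ are injective, then $(f\otimes g)t$ is pure if and only if $t$ is pure, since $f$ and $g$ have retractions.
\end{enumerate}
\end{rem}

\begin{con}
Let $t\in A\otimes B$ and $s\in C\otimes D$, and let $m\colon B\times C\rtarr M$ be a map. Define $m^s$ and $m_t$ to be the composites
\begin{gather*}
m^s\colon B\xrightarrow{\ \id\otimes s\ } B\otimes C\otimes D\xrightarrow{\ m\pi\otimes\id\ } M\otimes D,\\
m_t\colon C\xrightarrow{\ t\otimes\id\ } A\otimes B\otimes C\xrightarrow{\ \id\otimes m\pi\ } A\otimes M.
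\end{gather*}
On elements, they are given by
\[ m^s(b)=\big(m(b,-)\otimes\id\big)s \quad\text{and}\quad m_t(c)=\big(\id\otimes m(-,c)\big)t. \]
\end{con}

Think of $m$ as a matrix and of $s$ and $t$ as operations. Then $m^s$ is obtained by applying $s$ to each row, and $m_t$ is obtained by applying $t$ to each column. The interchange law says that the two operations commute.

\begin{lem}\label{interchange}
We have $(\id\otimes m^s)t=(m_t\otimes\id)s$ in $A\otimes M\otimes D$.
\end{lem}
\begin{proof}
Both sides are the image of $t\otimes s\in A\otimes B\otimes C\otimes D$ under $\id\otimes m\pi\otimes\id$.
\end{proof}

\section{Exactness properties forced by an impure element}\label{rigid}

Throughout this section, we assume that some $A\otimes B$ has an element that is not pure. The reversed monoidal structure $(X,Y)\mapsto Y\otimes X$ then satisfies the same assumption, so each result also holds with left and right interchanged.

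\subsection{Equalizers}

\begin{prop}\label{equalizer}
Let $s\in C\otimes D$, let $f,f'\colon C\rtarr N$ be maps, and let $E\subset C$ be their equalizer. Then $(f\otimes\id)s=(f'\otimes\id)s$ if and only if $s$ is left supported on $E$.
\end{prop}
\begin{proof}
The condition is clearly sufficient. Assume that $(f\otimes\id)s=(f'\otimes\id)s$. Let $t\in A\otimes B$ be impure, let $b_0=\pi_2t$, and let $B'$ be the complement of $b_0$ in $B$. Set $M=C\amalg(B'\times N)$ and define $m\colon B\times C\rtarr M$ by
\[ m(b_0,c)=c \quad\text{and}\quad m(b,c)=(b,f(c))\ \text{ for } b\in B'. \]
Define $m'$ in the same way, using $f'$. The rows $m(b_0,-)$ and $m'(b_0,-)$ are equal. For $b\in B'$, the rows $m(b,-)$ and $m'(b,-)$ are obtained by composing $f$ and $f'$ with the same map $N\rtarr M$. Therefore $m^s=(m')^s$. Writing $v=m_t$ and $v'=m'_t$, we conclude from Lemma \ref{interchange} that
\begin{equation}\label{vv}
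(v\otimes\id)s=(v'\otimes\id)s \quad\text{in}\quad (A\otimes M)\otimes D.
\end{equation}

We claim that the images of $v$ and $v'$ intersect in $v(E)$. Since
\[ \pi_2v(c)=c=\pi_2v'(c), \]
the maps $v$ and $v'$ are injective, and $v(c)=v'(c')$ implies that $c=c'$. If $c\in E$, then $m(-,c)=m'(-,c)$ and thus $v(c)=v'(c)$. Suppose that $v(c)=v'(c)$ for some $c\notin E$. The columns $m(-,c)$ and $m'(-,c)$ are injections $B\rtarr M$ whose images meet only in the point $c$. The element $v(c)$ is right supported on both images, hence on that point, and so it is pure. But $v(c)=(\id\otimes m(-,c))t$ is impure by Remark \ref{basic}(iii). This proves the claim.

By Lemma \ref{cap}, the element \eqref{vv} is left supported on $v(E)$. Since $v\otimes\id$ is injective, $s$ is left supported on $E$.
\end{proof}

\begin{cor}\label{fiber}
Let $w\in Y\otimes Z$ and let $g\colon Y\rtarr Y'$. If $(g\otimes\id)w$ is pure, then $w$ is left supported on the fiber of $g$ that contains $\pi_1w$.
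\end{cor}
\begin{proof}
We have $(g\otimes\id)w=g(\pi_1w)\otimes\pi_2w=(g'\otimes\id)w$, where $g'$ is constant at $g(\pi_1w)$. The equalizer of $g$ and $g'$ is the fiber in question.
\end{proof}

\begin{cor}\label{omega}
There is an impure element $\omega\in 2\otimes 2$ such that $\pi\omega=(0,0)$.
\end{cor}
\begin{proof}
Let $t\in A\otimes B$ be impure. Let $f\colon A\rtarr 2$ send $\pi_1t$ to $0$ and its complement to $1$, and let $g\colon B\rtarr 2$ send $\pi_2t$ to $0$ and its complement to $1$. By Corollary \ref{fiber}, $(f\otimes\id)t$ is impure. By its mirror image, so is $\omega=(f\otimes g)t$.
\end{proof}

\subsection{Jointly injective pairs}

We fix $\omega$ and use it as a test for equality.

\begin{notn}
For $x,x'\in X$ and $y,y'\in Y$, regard $(x,x')$ and $(y,y')$ as maps $2\rtarr X$ and $2\rtarr Y$, and let $[x,x';y,y']\in X\otimes Y$ be the image of $\omega$ under their tensor product. By Remark \ref{basic}, this element is $x\otimes y$ if $x=x'$ or $y=y'$, and it is impure otherwise. For elements $u$ and $u'$ of any object $V$, let
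\[ \langle u,u'\rangle=[u,u';0,1]\in V\otimes 2. \]
This is natural in $V$, and it is equal to $u\otimes 0$ if and only if $u=u'$. Let $\zeta\colon 2\rtarr 2$ be constant at $0$. For a map $g\colon Y\rtarr Y'$, let $E_g\subset Y\otimes 2$ be the equalizer of
\[ g\otimes\id,\ g\otimes\zeta\colon Y\otimes 2\rtarr Y'\otimes 2. \]
\end{notn}

When $V=X\otimes Y$, we can reassociate and regard $\langle u,u'\rangle$ as an element of $X\otimes(Y\otimes 2)$. This turns equations between $u$ and $u'$ into statements about supports.

\begin{lem}\label{test}
Let $u,u'\in X\otimes Y$ and let $g\colon Y\rtarr Y'$. Then $(\id\otimes g)u=(\id\otimes g)u'$ if and only if $\langle u,u'\rangle\in X\otimes(Y\otimes 2)$ is right supported on $E_g$.
\end{lem}
\begin{proof}
We have
\begin{align*}
(\id\otimes g\otimes\id)\langle u,u'\rangle &= \langle(\id\otimes g)u,(\id\otimes g)u'\rangle,\\
(\id\otimes g\otimes\zeta)\langle u,u'\rangle &= \big((\id\otimes g)u\big)\otimes 0.
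\end{align*}
The right sides agree if and only if $(\id\otimes g)u=(\id\otimes g)u'$. By the mirror image of Proposition \ref{equalizer}, the left sides agree if and only if $\langle u,u'\rangle$ is right supported on $E_g$.
\end{proof}

Maps $g_1\colon Y\rtarr Y_1$ and $g_2\colon Y\rtarr Y_2$ are \emph{jointly injective} if the map $(g_1,g_2)\colon Y\rtarr Y_1\times Y_2$ is injective.

\begin{prop}\label{joint}
If $g_1$ and $g_2$ are jointly injective, then so are $\id_X\otimes g_1$ and $\id_X\otimes g_2$ for every $X$.
\end{prop}
\begin{proof}
Let $w\in E_{g_1}\cap E_{g_2}$ and let $y=\pi_1w$. For $k=1$ and $k=2$,
\[ (g_k\otimes\id)w=(g_k\otimes\zeta)w=g_k(y)\otimes 0. \]
Therefore $\pi_2w=0$ and, by Corollary \ref{fiber}, $w$ is left supported on the fiber of $g_k$ that contains $y$. These two fibers meet only in $y$, so $w=y\otimes 0$. This shows that
\[ E_{g_1}\cap E_{g_2}\subset E_{\id}. \]
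Now suppose that $u,u'\in X\otimes Y$ have the same image under both maps $\id\otimes g_k$. By Lemmas \ref{test} and \ref{cap}, $\langle u,u'\rangle$ is right supported on $E_{g_1}\cap E_{g_2}$, hence on $E_{\id}$. By Lemma \ref{test} again, $u=u'$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{pf}

It suffices to prove that every element of every $X\otimes Y$ is pure. Indeed, $\pi$ is then a bijection on elements and thus an isomorphism. It is compatible with the unit and associativity isomorphisms because a map into a cartesian product is determined by its coordinates, and each coordinate is given by sending all but one of the tensor factors to $1$.

Assume for a contradiction that there is an impure element, so that the results of \S\ref{rigid} apply. For $k=1$ and $k=2$, let $u_k=[0,k;0,k]\in 3\otimes 3$. We study the element
\[ t=\langle u_1,u_2\rangle\in 3\otimes(3\otimes 2). \]
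Let $S_k\subset 3\otimes 2$ be the subobject $\{0,k\}\otimes 2$, and let $S=S_1\cup S_2$.

We first show that $t$ is right supported on $S$. Let $f_k\colon 3\rtarr 3$ fix $k$ and send the other two elements to $0$. Then
\[ (f_1\otimes\id)t=\langle u_1,0\otimes 0\rangle \quad\text{and}\quad (f_2\otimes\id)t=\langle 0\otimes 0,u_2\rangle. \]
Both $u_k$ and $0\otimes 0$ lie in $3\otimes\{0,k\}$. Therefore $(f_k\otimes\id)t$ lies in $3\otimes\{0,k\}\otimes 2$, which means that it is right supported on $S_k$. Let $e\colon 3\otimes 2\rtarr 3\otimes 2$ be a retraction onto $S$. For both values of $k$,
\[ (f_k\otimes\id)(\id\otimes e)t=(\id\otimes e)(f_k\otimes\id)t=(f_k\otimes\id)t. \]
Since $f_1$ and $f_2$ are jointly injective, the mirror image of Proposition \ref{joint} gives that $(\id\otimes e)t=t$. Thus $t$ is right supported on $S$.

Next, let $p\colon 3\rtarr 2$ send $0$ to $0$ and send both $1$ and $2$ to $1$. Let
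\[ u'_k=(p\otimes\id)u_k=[0,1;0,k]\in 2\otimes 3 \]
and
\[ t'=(p\otimes\id)t=\langle u'_1,u'_2\rangle\in 2\otimes(3\otimes 2). \]
Since $t$ is right supported on $S$, so is $t'$. Since $(\id\otimes p)u'_1=\omega=(\id\otimes p)u'_2$, Lemma \ref{test} shows that $t'$ is also right supported on $E_p$.

We claim that $S\cap E_p\subset E_{\id}$. Let $w\in S_k\cap E_p$. Then $w$ and $(\id\otimes\zeta)w$ are elements of $S_k$ with the same image under $p\otimes\id$. Since $p$ restricts to an isomorphism $\{0,k\}\rtarr 2$, the map $p\otimes\id$ is injective on $S_k$. Therefore $w=(\id\otimes\zeta)w$, as claimed.

By Lemma \ref{cap}, $t'$ is right supported on $E_{\id}$, hence $u'_1=u'_2$ by Lemma \ref{test}. This common element of $2\otimes 3$ is right supported on both $\{0,1\}$ and $\{0,2\}$. It is therefore right supported on $\{0\}$ and is pure. However, $[0,1;0,1]$ is impure. This contradiction completes the proof. \qed

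\section{Monoidal structures with empty unit}\label{empty}

In this section, $\sS$ is $\Set$ or $\Fin$, and $\otimes$ is a monoidal structure with unit $\emptyset$ and with finite degree in each variable. The maps out of $\emptyset$ induce natural maps
\[ X\xrightarrow{\ i\ }X\otimes Y\xleftarrow{\ j\ }Y. \]
In particular, products of nonempty sets are nonempty. We first show that all of the degrees are $1$, and we then deduce Theorem \ref{second}.

\subsection{The degrees}

\begin{lem}\label{deglem}
Let $F,G\colon\sS\rtarr\sS$ take nonempty sets to nonempty sets.
\begin{enumerate}[(i)]
\item $\deg(FG)\leq\deg(F)\deg(G)$.
\item If $\deg(F)=d$, where $2\leq d<\infty$, then $|F(n)|\geq\binom{n}{d}$ and $\deg(FF)\geq d^2$.
\item If $\sS=\Fin$, then $\deg(F)$ is finite if and only if $|F(n)|$ is bounded by a polynomial in $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows by taking unions of supports.

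Say that a finite set $D\subset X$ with $|D|\geq 2$ is the least support of $t\in FX$ if $t$ is supported on $D$ but not on any nonempty proper subset of $D$. In that case, every nonempty $Y\subset X$ that supports $t$ contains $D$. For otherwise we could choose a nonempty proper subset $D'$ of $D$ that contains $D\cap Y$, and Lemma \ref{cap} would show that $t$ is supported on $D\cap(Y\cup D')=D'$. Least supports are preserved by injections.

In (ii), there is a set $D$ with $d$ elements and an element $t\in FD$ with least support $D$. Injections $D\rtarr n$ with different images send $t$ to different elements, which gives the first inequality. For $a\in D$, let $u(a)\in F(D\times D)$ be the image of $t$ under $b\mapsto(a,b)$. Its least support is $\{a\}\times D$. Thus $u$ is injective, and $(Fu)t\in F(F(D\times D))$ has least support $u(D)$. If $(Fu)t$ comes from $FFY$ for a nonempty $Y\subset D\times D$, then $u(D)\subset FY$ and therefore $Y=D\times D$. This gives the second inequality.

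In (iii), if $\deg(F)=d$, then $|F(n)|\leq n^d|F(d)|$ for $n\geq 1$. If the degree is infinite, then there are least supports of arbitrarily large cardinality $d$, and $|F(n)|\geq\binom{n}{d}$ for each such $d$.
\end{proof}

\begin{prop}\label{degone}
For every nonempty $A$, the functors $A\otimes -$ and $-\otimes A$ have degree $1$.
\end{prop}
\begin{proof}
Write $\lambda(A)$ and $\rho(A)$ for these two degrees and $\mu(A)$ for their maximum. Since nonempty subsets are retracts, these are nondecreasing functions of the cardinality of $A$. We claim that $\mu$ is bounded. When $\sS=\Set$, this holds because sets $A_n$ with $\mu(A_n)\geq n$ would have a coproduct $A$ with $\mu(A)=\infty$.

Let $\sS=\Fin$. We may assume that $\mu(A)\geq 2$ for some $A$, and by symmetry that $\lambda(A)\geq 2$. By Lemma \ref{deglem}(ii), there is an integer $c\geq\max(|A|,2)$ such that $|A\otimes n|\geq n^{3/2}$ for all $n\geq c$. Let $c_k$ be the cardinality of the $k$th tensor power of $c$. Then $c_{k+1}\geq c_k^{3/2}$, whereas $\mu(c_k)\leq\mu(c)^k$ by Lemma \ref{deglem}(i). The least $k$ with $c_k\geq n$ is $O(\log\log n)$, so $\mu(n)$ is at most a fixed power of $\log n$ for large $n$. In particular, there is an $N$ such that $\mu(n)<n$ for $n>N$. Now let $t\in X\otimes Y$, where $X$ and $Y$ are nonempty. Choose nonempty $X'\subset X$ and $Y'\subset Y$ such that $t$ comes from $X'\otimes Y'$ and $|X'|+|Y'|$ is minimal. Then $|Y'|\leq\lambda(X')$ and $|X'|\leq\rho(Y')$. With $n=\max(|X'|,|Y'|)$, it follows that $n\leq\mu(n)$ and thus that $n\leq N$. Therefore $\mu\leq N$, which proves the claim.

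In either case, choose $A$ so that $d=\lambda(A)$ is maximal. If $d\geq 2$, then Lemma \ref{deglem}(ii) and associativity give $\lambda(A\otimes A)\geq d^2>d$. Therefore $\lambda=1$, and $\rho=1$ by symmetry.
\end{proof}

\subsection{The proof of Theorem \ref{second}}

Let $K=1\otimes 1$, remembering that $1$ is no longer the unit, and let $X$ and $Y$ be nonempty. For $k\in K$, $x\in X$, and $y\in Y$, let $k(x,y)$ be the image of $k$ under $x\otimes y\colon 1\otimes 1\rtarr X\otimes Y$. By Proposition \ref{degone}, every element of $X\otimes Y$ has this form, and we can recover $k$ by projecting to $1\otimes 1$. If $k(x,y)=k(x',y')$ for some $x\neq x'$, then projection to $X\otimes 1$ and naturality show that $k(-,-)$ is always independent of its first argument. The same holds for the second argument. We partition $K$ into the sets $C$, $L$, $R$, and $S$ of those $k$ that depend on neither argument, only the first, only the second, and both. We obtain a bijection
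\begin{equation}\label{four}
X\otimes Y\cong C\amalg(L\times X)\amalg(R\times Y)\amalg(X\times S\times Y),
\end{equation}
natural in nonempty $X$ and $Y$.

Let $\ell,r\in K$ be the elements given by $i,j\colon 1\rtarr 1\otimes 1$. By naturality, $i(x)=\ell(x,y)$ and $j(y)=r(x,y)$. Thus $\ell\in C\cup L$ and $r\in C\cup R$. Writing $\alpha$ for the associativity isomorphism, naturality and coherence give the following equalities of maps $1\otimes 1\rtarr 1\otimes(1\otimes 1)$:
\begin{equation}\label{coh}
\id\otimes\ell=\alpha\circ i \quad\text{and}\quad \id\otimes r=\alpha\circ(\ell\otimes\id),
\end{equation}
where $i$ is the map $K\rtarr K\otimes 1$.

Suppose that $\ell\in C$. Then $i$ is constant, while $\id\otimes\ell$ is injective. By \eqref{coh}, $K$ has only one element, so $X\otimes Y\cong 1$ for all nonempty $X$ and $Y$. The associativity isomorphism is then unique when all three variables are nonempty and is determined by coherence otherwise. Thus $\otimes$ is the collapse product. By symmetry, the same is true if $r\in C$.

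We may therefore assume that $\ell\in L$ and $r\in R$. Let $k\in C\cup L$. Since $k$ is independent of its second argument, $(\id\otimes\ell)k=(\id\otimes r)k$. By \eqref{coh}, $i(k)=(\ell\otimes\id)k$ in $K\otimes 1$. Projection to $1\otimes 1$ sends the left side to $\ell$ and the right side to $k$. Thus $C=\emptyset$ and $L=\{\ell\}$, and $R=\{r\}$ by symmetry. The maps $i$ and $j$ and the map $(x,s,y)\mapsto s(x,y)$ define a natural map
\[ X\otimes_SY\rtarr X\otimes Y \]
for all $X$ and $Y$. It is the bijection \eqref{four} when $X$ and $Y$ are nonempty, and it is a unit isomorphism otherwise. We use it to identify $\otimes$ with $\otimes_S$.

It remains to determine the possible $\alpha$. Its source and target are both naturally isomorphic to
\[ X\amalg Y\amalg Z\amalg(S\times X\times Y)\amalg(S\times X\times Z)\amalg(S\times Y\times Z)\amalg(S^2\times X\times Y\times Z). \]
This is a coproduct of representable functors on $\sS^3$, none of which has nontrivial automorphisms. By the Yoneda lemma, a natural isomorphism can only permute the summands of each given type. On the summands that omit a variable, $\alpha$ is determined by coherence, as we see by setting that variable equal to $\emptyset$. Thus $\alpha$ has the form specified in Construction \ref{examples} for a unique bijection $\phi$ of $S^2$.

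For any $\phi$, the triangle axiom holds, and the pentagon commutes on the summands that omit one of its four variables. The remaining elements are of the form $(((x,s_1,y),s_2,z),s_3,w)$. The two-step path around the pentagon acts on $(s_1,s_2,s_3)$ by $\phi_{12}\phi_{23}$, and the three-step path acts by $\phi_{23}\phi_{13}\phi_{12}$. Therefore the pentagon axiom is equivalent to \eqref{pent}. This also verifies that $\otimes_{S,\phi}$ is a monoidal structure.

Finally, by the Yoneda lemma again, a natural isomorphism $\otimes_S\cong\otimes_{S'}$ is given by a bijection $S\rtarr S'$. It respects the associativity isomorphisms if and only if it carries $\phi$ to $\phi'$. \qed

\section{Remarks on the hypotheses}\label{remarks}

\subsection{A remark on the pentagon axiom}\label{nopent}

We used the pentagon axiom only through Lemma \ref{interchange}. The following example shows that it cannot be dispensed with.

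\begin{prop}
There is a functor $P\colon\Set\times\Set\rtarr\Set$ with natural isomorphisms
\[ P(X,1)\cong X\cong P(1,X) \quad\text{and}\quad P(P(X,Y),Z)\cong P(X,P(Y,Z)) \]
that satisfy the triangle axiom, but such that $P(2,2)$ is infinite.
\end{prop}
\begin{proof}
Let $\Pi=X_1\times\cdots\times X_n$. For a set $W$ over $\Pi$, define
\[ \Phi W=\Pi\times\ker\big(\bZ[W]\rtarr\bZ[X_1]\oplus\cdots\oplus\bZ[X_n]\big), \]
where $\bZ[-]$ is the free abelian group functor. The functor $\Phi$ on sets over $\Pi$ preserves injections and unions of chains. Let $P(X_1,\dots,X_n)$ be its initial algebra, which is the union of the $\Phi^q(\emptyset)$. The rank of an element is the least $q$ for which it appears. Given a bijection $W\cong\Phi W$ over $\Pi$, call $w'$ a child of $w$ if $w'$ has nonzero coefficient in the second coordinate of $w$. The unique map of algebras $P(X_1,\dots,X_n)\rtarr W$ is injective, by induction on rank, and it is surjective if there is no infinite sequence of successive children.

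The kernel above is zero for $W=\Pi=X\times 1$ and is nonzero for $W=\Pi=2\times 2$. This gives the unit isomorphisms and shows that $P(2,2)$ is infinite.

Let $V=P(X,Y)$ and $W=P(V,Z)$. An element of $W$ is a triple $w=(v,z,k)$, where $v=(x,y,l)$. Define $\sigma_z\colon V\rtarr W$ by $\sigma_z(v')=(v',z,0)$, and send $w$ to $(x,y,z,k+\sigma_zl)$. This is a bijection $W\cong\Phi W$, where $\Phi$ is now formed using $X$, $Y$, and $Z$; its inverse recovers $l$ as the image of $k+\sigma_zl$ in $\bZ[V]$. A child of $w$ either has smaller rank in $P(V,Z)$ or is of the form $(v',z,0)$, where $v'$ has smaller rank than $v$ in $P(X,Y)$. Thus the pair of ranks decreases lexicographically, and $W\cong P(X,Y,Z)$. This isomorphism is natural by initiality. Symmetrically, $P(X,P(Y,Z))\cong P(X,Y,Z)$. When $Y=1$, we have $l=0$, and both isomorphisms reduce to the evident identification of $P(X,Z)$ with $P(X,1,Z)$. This is the triangle axiom.
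\end{proof}

\subsection{A remark on infinite degree}\label{infdeg}

Let $X\otimes Y$ be the set of nonempty words whose letters are taken alternately from $X$ and $Y$. Concatenation identifies any iterated product of $X_1,\dots,X_n$ with the set of nonempty words in which adjacent letters come from different factors; the inverse groups letters into maximal runs. This gives a symmetric monoidal structure on $\Set$ with unit $\emptyset$ and of infinite degree, so the hypothesis of Theorem \ref{second} is needed when $\sS=\Set$. It is a set-level version of the formal group law $(x+y+2xy)/(1-xy)$, and combinatorial models of this kind for formal group laws are studied by Taylor \cite{Tay}. Here $1\otimes 1$ is infinite, so the example does not restrict to $\Fin$.

\end{document}
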